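\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}

\numberwithin{equation}{subsection}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Het}[1]{H^{#1}_{\text{\'et}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\title[Cup products for a subspace arrangement]
{\'Etale cup products for subspace arrangements by truncation of cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chatzistamatiou's theorem on the \'etale cohomology
ring of the complement of a subspace arrangement.
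\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be an affine space over an algebraically closed field $k$. By an
arrangement we mean a finite set $\mc{A}$ of proper affine-linear subspaces of
$V$ which is stable under intersection; the empty subspace is allowed. We put
$\mc{A}^+=\mc{A}\cup\{V\}$ and $X=V-\bigcup_{A\in\mc{A}}A$, and write $\cd A$
for the codimension of $A\neq\emptyset$.

Over the complex numbers, Goresky and MacPherson \cite{GM} split $H^*(X)$ into
combinatorial summands indexed by $\mc{A}^+-\{\emptyset\}$. The product was
described rationally by Yuzvinsky \cite{Y}. It was computed integrally, by
means of geometric chains, by Deligne, Goresky and MacPherson \cite{DGM} and by
de~Longueville and Schultz \cite{LS}. For \'etale cohomology, additive results
are contained in \cite{BE,DGM,P}, and the product formula was conjectured in
\cite[Remarque~4.3]{DGM}.

Chatzistamatiou \cite{C} constructed a Galois equivariant decomposition for
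which the formula holds, and we know of no other proof of his theorem. He
decomposes the motive of $X$ in Voevodsky's category with the help of an
auxiliary transverse arrangement, and inverts the decomposition by explicit
correspondences in a Suslin complex. This allows him to control restriction to
subspaces, from which he deduces the independence of the auxiliary arrangement
and, using the diagonal, the product formula.

In this paper we prove the theorem by counting degrees. From \'etale cohomology
we need only the Godement resolution and the cohomology of $V$ with support in
a single subspace. There are no motives, no choices in general position, and no
restriction to the diagonal.

The ring $H^*(X)$ is computed by an algebra made of chains
$A_0\subsetneq\dots\subsetneq V$ tensored with cochains supported on $A_0$
(Section~\ref{sec1}). We filter it by the amount by which the degree of the
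cochain exceeds $2\cd A_0$. The filtration is multiplicative, a cocycle of
positive filtration is a coboundary, and deleting $A_0$ raises the filtration
by at least two. Consequently the class of a cocycle can be read off from its
leading term (Section~\ref{sec2}), and on leading terms the Galois action and
the product are evident (Section~\ref{sec3}). Section~\ref{sec4}, which is not
needed for the theorem, identifies our decomposition with that of \cite{C}.

The algebra of Section~\ref{sec1} is not new. With simplicial cochains it is
the double complex of Schultz \cite[Section~3]{S}, who derives from it the
associated graded ring for a complex projective arrangement. Related models
occur in \cite{CLW} and, built from the Godement resolution, in \cite{Z}; there
Hodge theory yields multiplicative splittings with rational coefficients. A
comparison of the length of a chain with twice the drop in codimension is
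already one of the steps in \cite[Section~4]{C}. What we add is the truncation
argument of Section~\ref{sec2}.

For $A\in\mc{A}^+$ let $[A,V]$ be the poset of those elements of $\mc{A}^+$
that contain $A$. With $\abs{\,\cdot\,}$ for the classifying space, consider
the pair
$$
\Delta_A=\bigl(\,\abs{[A,V]},\ \abs{[A,V]-\{A\}}\cup\abs{[A,V]-\{V\}}\,\bigr).
$$
The product $\Delta_{A_1}\times\Delta_{A_2}$ is the pair attached in the same
way to the poset $[A_1,V]\times[A_2,V]$. Let $\tau$ denote the monotone map
$(B_1,B_2)\mapsto B_1\cap B_2$.

\begin{thm*}[Chatzistamatiou]
Let $\La=\Z/n$ with $n$ invertible in $k$. Suppose that $V$ and the members of
$\mc{A}$ are defined over a subfield $k_0\subset k$, and put $G=\Aut(k/k_0)$.
\begin{itemize}
\item[(i)] For every $p$ there is an isomorphism of $G$-modules
$$
\Het{p}(X,\La)\cong\bigoplus_{A\in\mc{A}^+-\{\emptyset\}}
H_{2\cd A-p}(\Delta_A;\La)\otimes\mu_n^{\otimes-\cd A},
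$$
where $G$ acts trivially on the homology groups.
\item[(ii)] The cup product of the summands of $A_1$ and $A_2$ is zero if
$A_1\cap A_2=\emptyset$ or $\cd(A_1\cap A_2)<\cd A_1+\cd A_2$. In the remaining
case it takes values in the summand of $A_1\cap A_2$, and is the composite
\begin{multline*}
H_{m_1}(\Delta_{A_1};\La)\otimes H_{m_2}(\Delta_{A_2};\La)
\xr{\times}H_{m_1+m_2}(\Delta_{A_1}\times\Delta_{A_2};\La)\\
\xr{\tau_*}H_{m_1+m_2}(\Delta_{A_1\cap A_2};\La)
\end{multline*}
tensored with $\mu_n^{\otimes-\cd A_1-\cd A_2}$.
\end{itemize}
\end{thm*}

\section{Cochains on the complement}
\label{sec1}

\subsection{}\label{purity}
Modules and tensor products are over $\La$. We use the following standard
facts. For a non-empty subspace $A\subset V$ of codimension $c$, the \'etale
cohomology with support $H^q_A(V,\La)$ is zero for $q\neq2c$, and the cycle
class $\cl(A)\in H^{2c}_A(V,\mu_n^{\otimes c})$ defines an isomorphism
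\begin{equation}\label{thom}
E_A:=H^{2c}_A(V,\La)\cong\mu_n^{\otimes-c}.
\end{equation}
This is purity for the smooth pair $(A,V)$ combined with the acyclicity of the
affine space $A$ \cite[VI, \S\S4--6]{M}. If $A$ is written as an intersection
of $c$ hyperplanes, then $\cl(A)$ is the cup product of their Kummer classes
\cite[Cycle, \S2.2]{SGA}. In particular, \eqref{thom} is $G$-equivariant if $A$
is defined over $k_0$, and
\begin{equation}\label{thomproduct}
\cl(A_1)\cup\cl(A_2)=\cl(A_1\cap A_2)
\end{equation}
if $A_1\cap A_2$ is non-empty of codimension $\cd A_1+\cd A_2$.

\subsection{}\label{godement}
Let $\La\to\mc{G}$ be the Godement resolution on the \'etale site of $V$,
formed with the conservative family of points $V(k)$
(\cite[Appendice]{G}, \cite[XVII, 4.2]{SGA4}). Thus $\mc{G}^q=T^{q+1}\La$,
where $T\mc{F}=\prod_{x\in V(k)}x_*x^*\mc{F}$. Since $\mc{G}$ is the complex of
a cosimplicial sheaf of rings, the Alexander--Whitney product makes it a sheaf
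of differential graded algebras. This product extends that of $\La$, and so
induces the cup product, with or without supports.

We have $\mc{G}^q=\prod_x x_*M^q_x$, where $M^0_x=\La$ and $M^{q+1}_x$ is the
stalk of $\mc{G}^q$ at $x$. The ring $\La$ is self-injective and noetherian,
and over a noetherian ring products and filtered colimits of injective modules
are injective. By induction all $M^q_x$ are injective, hence $\mc{G}$ is an
injective resolution.

Put $R=\mc{G}(V)$, with differential $d$. For $A\in\mc{A}^+$ let $R_A\subset R$
consist of the sections vanishing on $V-A$. Then
$$
R^q_A=\prod_{x\in A(k)}M^q_x,\qquad H^*(R_A)=H^*_A(V,\La),\qquad
R_A\cdot R_B\subset R_{A\cap B}.
$$

The cocycles $Z^q\subset R^q_A$ form a direct summand. To see this, suppose
that the module $B^q$ of coboundaries is injective, as it is for $q=0$. Then
$Z^q\cong B^q\oplus H^q(R_A)$ is injective, because $H^q(R_A)$ is $0$ or
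isomorphic to $\La$. So $Z^q$ is a summand of the injective module $R^q_A$, and
$B^{q+1}\cong R^q_A/Z^q$ is injective in turn.

\subsection{}\label{chains}
Let $C$ be the normalized chain complex of the pair
$(\abs{\mc{A}^+},\abs{\mc{A}})$ with coefficients in $\La$. It has a basis of
chains $\sigma=[A_0\subsetneq\dots\subsetneq A_m=V]$; we call $m$ the length of
$\sigma$. Its differential is
$$
\partial=\partial_0+\partial',\qquad
\partial'=\sum_{0<i<m}(-1)^i\partial_i,
$$
where $\partial_i$ deletes $A_i$, and $\partial_0[V]=0$. Let $C_A$ be the span
of the chains with $A_0=A$. Then $(C_A,\partial')$ is the normalized chain
complex of $\Delta_A$.

The map $\tau$ is associative and sends $\mc{A}\times\mc{A}^+$ and
$\mc{A}^+\times\mc{A}$ into $\mc{A}$. Therefore $C$ is a differential graded
algebra under $z_1z_2=\tau_*(z_1\times z_2)$, where $\times$ is the
Eilenberg--Zilber shuffle map \cite[VIII.8]{ML}. A shuffle of chains starting
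at $A$ and $B$ starts at $(A,B)$, so $C_A\cdot C_B\subset C_{A\cap B}$.

\subsection{}\label{model}
We place chains of length $m$ in degree $-m$ and form the tensor product
algebra $C\otimes R$. For $\sigma,\sigma'$ of lengths $m,m'$ its differential
and product are
\begin{align*}
D(\sigma\otimes r)&=\partial\sigma\otimes r+(-1)^m\sigma\otimes dr,\\
(\sigma\otimes r)(\sigma'\otimes r')&=(-1)^{m'\deg r}\sigma\sigma'\otimes rr'.
\end{align*}
By \ref{godement} and \ref{chains} it has the differential graded subalgebra
$$
K=\bigoplus_{A}C_A\otimes R_A.
$$
As $R_\emptyset=0$, we let $A$ run over $\mc{A}^+-\{\emptyset\}$, here and in
all such sums below. Define $\epsilon\colon K\to\mc{G}(X)$ by
$\epsilon([V]\otimes r)=r|_X$, and by zero on chains of positive length. It is
multiplicative, and it commutes with the differentials because $r|_X=0$ for
$r\in R_A$ and $A\neq V$.

\begin{lemma}\label{resolution}
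The map $\epsilon$ induces an isomorphism of rings
$H^*(K)\cong\Het{*}(X,\La)$.
\end{lemma}

\begin{proof}
The lengths of chains are bounded, so it suffices to show for each $q$ that
$\bigoplus_AC_A\otimes R^q_A$, with differential $\partial\otimes1$, is a
resolution of $\mc{G}^q(X)=\prod_{x\in X(k)}M^q_x$. This complex is the product
over $x\in V(k)$ of the chain complexes, with coefficients in $M^q_x$, of the
pairs
$$
(\abs{P_x},\abs{P_x-\{V\}}),\qquad P_x=\{A\in\mc{A}^+;\ x\in A\}.
$$
If $x\in X$, then $P_x=\{V\}$ and the factor is $M^q_x$ in degree zero. If
$x\notin X$, then both posets have a least element. Both spaces are then cones,
and the factor is acyclic.
\end{proof}

\section{Decomposition of the cohomology}
\label{sec2}

\subsection{}\label{filtration}
For $e\in\Z$ we set
$$
F^e=\bigoplus_A\ \bigoplus_{q\geq2\cd A+e}C_A\otimes R^q_A\ \subset K.
$$
For non-empty subspaces we have $\cd(A\cap B)\leq\cd A+\cd B$ if $A$ meets $B$,
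and $\cd A\geq\cd B+1$ if $A\subsetneq B$. These two inequalities give
\begin{equation}\label{rules}
F^e\cdot F^{e'}\subset F^{e+e'},\qquad
(\partial_0\otimes1)F^e\subset F^{e+2}.
\end{equation}

\subsection{}\label{families}
Suppose we are given subcomplexes $L_A\subset R_A$ with $L_A\subset L_B$
whenever $A\subset B$. Then $L=\bigoplus_AC_A\otimes L_A$ is a subcomplex of
$K$. The length of chains defines finite filtrations on $L$ and on $K/L$, whose
graded pieces are sums of shifts of the $L_A$, respectively of the $R_A/L_A$.
Hence $L$ is acyclic if all $L_A$ are, and $L\to K$ is a quasi-isomorphism if
all $L_A\to R_A$ are.

\begin{lemma}\label{truncation}
For every $e\geq0$ there is an acyclic subcomplex $N(e)$ of $K$ with
$F^{e+1}\subset N(e)\subset F^e$.
\end{lemma}

\begin{proof}
Given $A$, put $t=2\cd A+e$ and choose a complement $W$ of the cocycles in
$R^t_A$, as we may by \ref{godement}. The subcomplex
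$$
N_A(e)=\bigl(W\to R^{t+1}_A\to R^{t+2}_A\to\cdots\bigr)
$$
of $R_A$ is acyclic, since $d$ maps $W$ isomorphically onto $dR^t_A$, and
$H^q(R_A)=0$ for $q>t$. If $A\subsetneq B$, then $t>2\cd B+e$, and so
$N_A(e)\subset N_B(e)$. By \ref{families} we can take
$N(e)=\bigoplus_AC_A\otimes N_A(e)$.
\end{proof}

\subsection{}
Let $z\in C_A$ be a $\partial'$-cycle of length $m$, and let
$\theta\in R_A^{2\cd A}$ be a cocycle. By a \emph{lift} of $z\otimes\theta$ we
mean a cocycle $u\in K$ of degree $2\cd A-m$ such that
$$
u\equiv z\otimes\theta\pmod{F^1}.
$$

\begin{proposition}\label{decomposition}
Every such $z\otimes\theta$ has a lift. For each $p$ there is a unique
isomorphism
$$
\Phi\colon\bigoplus_AH_{2\cd A-p}(\Delta_A;\La)\otimes E_A
\xr{\ \cong\ }H^p(K)
$$
such that $\Phi([z]\otimes[\theta])=[u]$ for every lift $u$ of
$z\otimes\theta$.
\end{proposition}

\begin{proof}
Choose cocycles $\theta_A\in R_A^{2\cd A}$ whose classes generate the free
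modules $E_A$ of rank one, and put $L_A=\La\theta_A\oplus N_A(1)$. The
inclusion $L_A\to R_A$ is a quasi-isomorphism. If $A\subsetneq B$, then $L_A$
lies in degrees $\geq2\cd B+2$, so that
\begin{equation}\label{gap}
L_A\subset N_B(1)\subset L_B.
\end{equation}
By \ref{families} and Lemma~\ref{truncation} we obtain quasi-isomorphisms
$$
K\longleftarrow L\longrightarrow L/N(1)=\bigoplus_AC_A\otimes\La\theta_A.
$$
The differential on the right is $\partial'\otimes1$, because $d\theta_A=0$ and
because $\partial_0\otimes1$ maps $L$ into $N(1)$ by \eqref{gap}. Passing to
cohomology gives an isomorphism $\Phi$.

Now let $z$ and $\theta$ be given. The element $D(z\otimes\theta_A)$ is a
cocycle of $N(1)$, hence equals $Dy$ for some $y\in N(1)\subset F^1$. By
construction $z\otimes\theta_A-y$ represents $\Phi([z]\otimes[\theta_A])$.
Write $\theta=a\theta_A+d\eta$ with $a\in\La$ and $\eta\in R_A^{2\cd A-1}$.
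Then $\Phi([z]\otimes[\theta])$ is represented by
$$
a(z\otimes\theta_A-y)+(-1)^mD(z\otimes\eta)
=z\otimes\theta-ay+(-1)^m\partial_0z\otimes\eta.
$$
This is a lift of $z\otimes\theta$: we have $z\otimes\eta\in F^{-1}$, and so
$\partial_0z\otimes\eta\in F^1$ by \eqref{rules}. Any other lift differs from
it by a cocycle in $F^1\subset N(0)$, and thus by a coboundary. Finally, $\Phi$
is unique because the elements $[z]\otimes[\theta]$ generate its source.
\end{proof}

\section{Galois action and cup product}
\label{sec3}

We define the isomorphism of the Theorem by combining Lemma~\ref{resolution},
Proposition~\ref{decomposition} and \eqref{thom}.

\subsection{Proof of (i)}
The group $G$ acts on the scheme $V$, permuting its closed points and
preserving $X$ and every $A\in\mc{A}$. By transport of structure it acts on the
complexes $R_A$ and $\mc{G}(X)$, and this induces the usual action on their
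cohomology. Let $g\in G$ act on $K$ by $1\otimes g$. This action commutes with
$D$ and $\epsilon$, and preserves $F^1$. So if $u$ is a lift of
$z\otimes\theta$, then $gu$ is a lift of $z\otimes g\theta$, and
$$
g\,\Phi([z]\otimes[\theta])=\Phi([z]\otimes g[\theta]).
$$
Since \eqref{thom} is equivariant, this proves (i). \qed

\subsection{Proof of (ii)}\label{product}
For $i=1,2$ let $u_i$ be a lift of
$z_i\otimes\theta_i\in C_{A_i}\otimes R_{A_i}^{2\cd A_i}$, and put
$A=A_1\cap A_2$. The elements $z_i\otimes\theta_i$ lie in $F^0$ and $\theta_1$
has even degree, so \eqref{rules} yields
\begin{equation}\label{leading}
u_1u_2\equiv z_1z_2\otimes\theta_1\theta_2\pmod{F^1}.
\end{equation}
Here $z_1z_2\in C_A$, and $\theta_1\theta_2\in R_A$ is a cocycle of degree
$2\cd A_1+2\cd A_2$.

If $A=\emptyset$, the right hand side of \eqref{leading} is zero. If
$\cd A<\cd A_1+\cd A_2$, it lies in $F^2$. In both cases $u_1u_2$ is a cocycle
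in $F^1\subset N(0)$, hence a coboundary.

Suppose that $\cd A=\cd A_1+\cd A_2$. For $B_i\in[A_i,V]$ with
$(B_1,B_2)\neq(A_1,A_2)$ we have $\cd(B_1\cap B_2)<\cd A$, and so
$B_1\cap B_2\neq A$. Also $B_1\cap B_2=V$ only if $B_1=B_2=V$. Thus $\tau$ is a
map of pairs $\Delta_{A_1}\times\Delta_{A_2}\to\Delta_A$, and $z_1z_2$ is a
$\partial'$-cycle representing $\tau_*([z_1]\times[z_2])$. Now \eqref{leading}
says that $u_1u_2$ is a lift of $z_1z_2\otimes\theta_1\theta_2$. Therefore
$$
[u_1]\cup[u_2]
=\Phi\bigl(\tau_*([z_1]\times[z_2])\otimes([\theta_1]\cup[\theta_2])\bigr).
$$
By \eqref{thomproduct} the product $E_{A_1}\otimes E_{A_2}\to E_A$ corresponds
under \eqref{thom} to the canonical identification of Tate twists. This proves
(ii). \qed

\section{Comparison with the motivic decomposition}
\label{sec4}

Let $h_A\subset\Het{*}(X,\La)$ denote the summand of $A$, with $h_\emptyset=0$.

\begin{proposition}\label{pullback}
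Let $f\colon V'\to V$ be an affine-linear map, and let $\mc{A}'$ be an
arrangement in $V'$, with complement $X'$, such that $f^{-1}B\in\mc{A}'$ for
all $B\in\mc{A}$. Then $f^*\colon\Het{*}(X,\La)\to\Het{*}(X',\La)$ is zero on
$h_A$ if $f^{-1}A=\emptyset$ or $\cd f^{-1}A<\cd A$. Otherwise it sends $h_A$
to $h_{f^{-1}A}$, by the map $\Delta_A\to\Delta_{f^{-1}A}$ induced by
$B\mapsto f^{-1}B$.
\end{proposition}

\begin{proof}
We mark the objects attached to $\mc{A}'$ by a prime. Taking preimages gives a
chain map $\phi\colon C\to C'$ with $\phi(C_B)\subset C'_{f^{-1}B}$. The
Godement resolution is functorial, and $f^*R_B\subset R'_{f^{-1}B}$. We get a
map of complexes $\phi\otimes f^*\colon K\to K'$ compatible with $\epsilon$ and
$\epsilon'$. It respects the filtrations, since $f^{-1}B$ is empty or has
codimension at most $\cd B$.

A lift of $z\otimes\theta\in C_A\otimes R_A$ is therefore sent to a cocycle
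congruent to $\phi z\otimes f^*\theta$ modulo $F'^{\,1}$. In the first two
cases this cocycle lies in $F'^{\,1}$ and is a coboundary. In the last case
$B\supsetneq A$ implies $f^{-1}B\neq f^{-1}A$ by codimension, so we have a map
of pairs, and the cocycle is a lift of $\phi z\otimes f^*\theta$. It remains to
note that $f^*\cl(A)=\cl(f^{-1}A)$, by the description of these classes in
\ref{purity}.
\end{proof}

\subsection{}
In \cite[Section~5]{C} the motivic decomposition is characterized by two
properties. The first is that $f^*h_A\subset h_{f^{-1}A}$ for affine-linear
maps $f$. The second is that, for $A\subset B$ in $\mc{A}$, restriction to $X$
maps the summand of $B$ for the subarrangement $[A,V]-\{V\}$ onto $h_B$. Both
follow from Proposition~\ref{pullback}; for the second take $f=\mathrm{id}$ and
observe that $\Delta_B$ is the same for the two arrangements. Hence our
summands coincide with those of \cite{C}. This identification is the only place
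where a result of \cite{C} is used. Whether the summands also coincide with the
\'etale ones of \cite{DGM} is left open in \cite{C}, and we do not address that
question.

\begin{thebibliography}{SGA4$\frac12$}

\bibitem[BE]{BE} A.~Bj\"orner, T.~Ekedahl,
\emph{Subspace arrangements over finite fields: cohomological and enumerative
aspects}, Adv. Math. 129 (1997), 159--187.

\bibitem[C]{C} A.~Chatzistamatiou,
\emph{\'Etale cohomology of the complement of a linear subspace arrangement},
J. K-Theory (2011); arXiv:0709.2127.

\bibitem[CLW]{CLW} J.~Chen, Z.~L\"u, J.~Wu,
\emph{Cohomology ring of manifold arrangements}, arXiv:2002.02666.

\bibitem[DGM]{DGM} P.~Deligne, M.~Goresky, R.~MacPherson,
\emph{L'alg\`ebre de cohomologie du compl\'ement, dans un espace affine, d'une
famille finie de sous-espaces affines}, Michigan Math. J. 48 (2000), 121--136.

\bibitem[G]{G} R.~Godement,
\emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

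\bibitem[GM]{GM} M.~Goresky, R.~MacPherson,
\emph{Stratified Morse theory}, Springer, 1988.

\bibitem[LS]{LS} M.~de Longueville, C.~Schultz,
\emph{The cohomology rings of complements of subspace arrangements},
Math. Ann. 319 (2001), 625--646.

\bibitem[ML]{ML} S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem[M]{M} J.~S.~Milne,
\emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[P]{P} D.~Petersen,
\emph{A spectral sequence for stratified spaces and configuration spaces of
points}, Geom. Topol. 21 (2017), 2527--2555.

\bibitem[S]{S} C.~Schultz,
\emph{The cohomology ring of the complement of a finite family of linear
subspaces in a complex projective space}, arXiv:math/0411263.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome~3,
Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA4$\frac12$]{SGA} P.~Deligne,
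\emph{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Y]{Y} S.~Yuzvinsky,
\emph{Small rational model of subspace complement},
Trans. Amer. Math. Soc. 354 (2002), 1921--1945.

\bibitem[Z]{Z} A.~Zakharov,
\emph{Rational homotopy type of complements of submanifold arrangements},
arXiv:2211.05033.

\end{thebibliography}

\end{document}
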